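\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\bK}{\breve{K}}
\DeclareMathOperator{\tr}{tr}
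\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Classicality in the rigid cohomology of Igusa varieties]{Classicality for the Hecke modules in the rigid cohomology of Igusa varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the reduction at a good prime $p>2$ of a compact Shimura variety of Hodge type whose adjoint group has no absolutely simple factor. We prove that a simple prime-to-$p$ Hecke module which occurs in any single rigid or $\ell$-adic cohomology group of an Igusa variety, a Newton stratum or an Ekedahl--Oort stratum either occurs in the Betti cohomology of the Shimura variety or comes from an iterated endoscopic group. We also show that the set of modules arising from the Igusa varieties on or below a given Newton stratum does not depend on the cohomology theory. It follows that an overconvergent eigenform of cohomological weight outside the image of the theta operator has automorphic Hecke eigenvalues, with no condition at $p$.
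\end{abstract}

\maketitle

\section{Introduction}

Coleman \cite{Col} deduced the classicality of overconvergent eigenforms of weight $k\geq2$ and slope less than $k-1$ from a statement in which slopes play no part. The space of overconvergent forms of weight $k$, taken modulo the image of $\theta^{k-1}$, is a rigid cohomology group of the ordinary locus, and all systems of Hecke eigenvalues in this group are classical. The bound on the slope is what keeps an eigenform out of the image of $\theta^{k-1}$.

Johansson \cite{Joh} carried this method to the compact Shimura varieties attached to totally indefinite quaternion algebras. In dimension greater than one he identified the part of the rigid cohomology with very small or very large slope. He suggested that every eigenform outside the image of $\theta$ might be classical, and that a comparison of $p$-adic and $\ell$-adic trace formulas might reach more general Shimura varieties. Tian and Xiao \cite{TX1} analysed the Hilbert case using an explicit description of the Goren--Oort strata. Small slope criteria have since been proved in great generality by other means (\cite{BPS}, \cite{BP}), and for ${\rm GL}_{2}$ there are now criteria in terms of the Galois representation (\cite{Pan}, \cite{Jia}). These results do not say which Hecke eigenvalues occur in the rigid cohomology of the ordinary locus of a general Shimura variety.

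On the $\ell$-adic side there is a stable trace formula for Igusa varieties, due to Shin \cite{Shi} in the PEL case and to Mack-Crane \cite{MC} and Bertoloni Meli--Shin \cite{BMS} for Hodge type (see also \cite{Kel} for Newton strata). Three things separate it from a theorem like Coleman's. It concerns $\ell$-adic cohomology. It is an identity with orbital integrals, and for general Hodge type data Kret and Shin \cite{KS} extract from it the automorphic description of $H^{0}$ only. Finally it computes an alternating sum, so it says nothing about eigenvalues that cancel between different degrees.

In this paper we deal with these three points. Let $(G,X)$ be a Shimura datum of Hodge type with $G^{\ad}$ anisotropic, and let $S$ be the reduction of the Shimura variety at a prime $p>2$ where the level is hyperspecial. Each central leaf $C_{b}\subseteq S$ carries a tower of finite \'etale covers $\Ig_{b,r}$, the Igusa varieties; the $\mu$-ordinary locus is one such leaf. We take coefficients in the local system $L_{\xi}$ attached to a representation $\xi$ of $G$ which can be cut out of a power of the universal abelian scheme by endomorphisms. Every irreducible representation is a summand of such a $\xi$. A simple module for the prime-to-$p$ Hecke algebra is called \emph{classical} if it occurs in the Betti cohomology of the Shimura variety, with the same coefficients, the same level away from $p$ and some level at $p$. It is called \emph{endoscopic} if its Satake parameters come from an automorphic representation of a proper iterated endoscopic group; Definition \ref{def:classical} is the precise version. We prove the following.

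\begin{thm*}
1) (Theorem \ref{thm:indep}) Fix a Newton stratum. The set of simple Hecke modules that occur in the compactly supported cohomology of the Igusa varieties on or below this stratum is the same for rigid cohomology and for $\ell$-adic cohomology, for all $\ell\neq p$. On a stratum which is minimal among those where a given module occurs, it occurs in the middle degree only, and its multiplicity does not depend on the cohomology theory.

2) (Theorem \ref{thm:main}) Assume that no simple factor of $G^{\ad}$ is absolutely simple. Let $Z$ be an Igusa variety $\Ig_{b,r}$, or a locally closed union of central leaves, such as a Newton stratum or an Ekedahl--Oort stratum. Then every simple Hecke module that occurs in any one of the rigid or $\ell$-adic cohomology groups $H^{i}(Z,L_{\xi})$, $H_{c}^{i}(Z,L_{\xi})$ is classical or endoscopic.

3) (Corollary \ref{cor:theta}) Under the same assumption, let $f$ be an overconvergent eigenform of cohomological weight, at any finite level of the $\mu$-ordinary Igusa tower. If $f$ is not in the image of $\theta$, then its Hecke eigenvalues away from $p$ are classical or endoscopic.
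\end{thm*}

The assumption holds whenever $G^{\ad}$ is a restriction of scalars from a totally real field other than $\Q$. Nothing is assumed about slopes, or about genericity of the eigenvalues, and $f$ need not be an eigenvector for any Hecke operator at $p$.

The paper is organized as follows. Section \ref{sec:geom} recalls the geometry of $S$. Its main input is the theorem of Xiao and Zhu \cite{XZ} that $S$ is smooth over a stack of truncated local shtukas, and we check that the Igusa varieties are pulled back from that stack. Section \ref{sec:aut} treats the trace formula. We expand the stable formula by repeated endoscopy, as in Ferrari's work \cite{Fer}, and follow the test function at $p$ by the method of \cite{KS}. At each step we pass to an inner form which is anisotropic but is quasi-split at all finite places. This removes the contributions of Levi subgroups, and no classification of automorphic representations is needed.

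Section \ref{sec:coh} contains the proofs of the three statements. Traces of Hecke operators in the different cohomology theories are compared by means of motives, which makes a $p$-adic fixed point formula unnecessary. We then show that a Hecke module which is absent from the lower Newton strata is absent from the cohomology of the boundary of an Igusa variety. Since Igusa varieties are affine, such a module sits in the middle degree and cannot cancel. The idea of passing to a minimal stratum is due to Boyer \cite{Boy} and Caraiani--Scholze \cite{CS}, and for \'etale coefficients it is available for Hodge type through the Igusa stacks of \cite{DHKZ}. The arguments of \cite{CS} and \cite{DHKZ} go through the Hodge--Tate period map. Ours stays on the special fibre and uses only the six operations, so it applies to arithmetic $\mathcal{D}$-modules. For a different statement of the same flavour, about coherent cohomology modulo $p$, see \cite{Rep}.

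We should be clear about what is not proved. As in \cite{Joh}, the conclusion is about Hecke modules: we do not show that the form $f$ is itself classical, and we say nothing about its $U_{p}$-eigenvalues. We do not show that an endoscopic module also occurs on $G$. Part 1) does not assert that the Betti numbers of a given Igusa variety are independent of the cohomology theory. Lastly, \cite{Joh} allows $p$ to ramify, whereas the trace formula that we use requires hyperspecial level.

\section{The Shimura varieties and their Igusa varieties\label{sec:geom}}

Fix a prime $p>2$. Put $k=\overline{\mathbb{F}}_{p}$, $\breve{\Z}_{p}=W(k)$ and $\breve{\Q}_{p}=\breve{\Z}_{p}[1/p]$, and write $\sigma$ for the Frobenius. The cohomology theories that we use are invariant under universal homeomorphisms, so we pass freely between a variety over $k$ and its perfection. A morphism of perfect schemes is called smooth if it is perfectly smooth.

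\subsection{Integral models and coefficients}

Let $(G,X)$ be a Shimura datum of Hodge type such that $G^{\ad}$ is anisotropic over $\Q$, and let $\cG$ be a reductive model of $G$ over $\Z_{p}$. For a sufficiently small compact open subgroup $K\subseteq G(\A^{p,\infty})$ let $S_{K}$ be the fibre over $k$ of the integral canonical model of level $K\cG(\Z_{p})$. It is smooth and projective (\cite{Kis}, \cite{MP}). The group $G(\A^{p,\infty})$ acts on the system $(S_{K})_{K}$, whose transition maps are finite \'etale. By a \emph{tower over $S$} we mean a system $(Z_{K})_{K}$ with an action of $G(\A^{p,\infty})$ and equivariant maps $Z_{K}\to S_{K}$, such that $Z_{K'}=Z_{K}\times_{S_{K}}S_{K'}$ for $K'\subseteq K$. We usually omit $K$.

A Hodge embedding gives an abelian scheme $A\to S$, on which $G(\A^{p,\infty})$ acts by prime-to-$p$ quasi-isogenies. Let $V$ be the representation of $G$ corresponding to $H^{1}(A)$ and let ${\rm sim}$ be the similitude character. The algebra $\End_{G}(V)$ acts on $A$ up to isogeny.

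\begin{defn}
A representation of $G$ over $\overline{\Q}$ is of \emph{Schur type} if it has the form $eV^{\otimes a}\otimes{\rm sim}^{c}$, where $a\geq0$, $c\in\Z$, and $e$ is an idempotent in the $\overline{\Q}$-algebra generated by $\End_{G}(V)^{\otimes a}$ and the permutations of the factors.
\end{defn}

Since $V$ is faithful and is self-dual up to a twist, every irreducible representation is a summand of some $V^{\otimes a}\otimes{\rm sim}^{c}$. For unitary PEL data, and for the groups of \cite{Joh}, Weyl's construction shows that every irreducible representation is itself of Schur type.

\subsection{Central leaves and Igusa varieties}

Let $L^{+}\cG$ be the perfect group scheme $R\mapsto\cG(W(R))$ and let $L^{m}\cG$ be its quotient $R\mapsto\cG(W_{m}(R))$. Put $\bK=\cG(\breve{\Z}_{p})$ and let $\bK_{m}$ be its $m$-th congruence subgroup. The trivializations of the Dieudonn\'e module of $A$ which respect the crystalline tensors form an $L^{+}\cG$-torsor $P\to S$. Taking the matrix of Frobenius defines a morphism
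\[
F:P\longrightarrow M:=L^{+}\cG\,\mu(p)\,L^{+}\cG,\qquad F(xh)=h^{-1}F(x)\sigma(h),
\]
where $\mu$ is a minuscule cocharacter determined by $X$ (\cite[\S7.2]{XZ}). The torsor $P$ is a tower over $S$, and $F$ is invariant under $G(\A^{p,\infty})$.

For $b\in M(k)$ the \emph{Igusa variety} $\Ig_{b}$ is the fibre $F^{-1}(b)$, and the \emph{central leaf} $C_{b}$ is its image in $S$. By Dieudonn\'e theory over perfect rings these agree with the objects defined using $p$-divisible groups. We only consider $b$ for which they are non-empty. The $\sigma$-conjugacy classes $[b]$ that meet $M(k)$ form a finite partially ordered set, which indexes the Newton strata; the basic class is the smallest. Let $J_{b}(\Q_{p})$ be the $\sigma$-centralizer of $b$ in $G(\breve{\Q}_{p})$, and put
\[
\Gamma_{b}=J_{b}(\Q_{p})\cap\bK,\qquad\Gamma_{b,r}=J_{b}(\Q_{p})\cap\bK_{r},\qquad\Ig_{b,r}=\Ig_{b}/\Gamma_{b,r}\quad(r\geq1).
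\]

\begin{prop}\label{prop:leaves}
a) The leaf $C_{b}$ is locally closed in $S$, and smooth of some pure dimension $d_{b}$. Every point of $\overline{C}_{b}\setminus C_{b}$ lies on a leaf $C_{b'}$ with $[b']<[b]$.

b) The map $\Ig_{b}\to C_{b}$ is a pro-\'etale $\Gamma_{b}$-torsor. The action of $\Gamma_{b}$ extends to an action of $J_{b}(\Q_{p})$ commuting with $G(\A^{p,\infty})$, and $\Ig_{b}$ with these actions depends only on $[b]$.

c) The varieties $C_{b}$ and $\Ig_{b,r}$ are affine.
\end{prop}

\begin{proof}
Parts a) and b) are results of Hamacher and Kim, collected in \cite[\S\S5--6]{KS}. The last assertion of a) holds because $C_{b}$ is closed in its Newton stratum and $[b]$ can only decrease under specialization. For c), each Newton stratum contains an Ekedahl--Oort stratum which is a central leaf \cite{SZ}, and the Ekedahl--Oort strata are affine because $S$ is proper \cite[\S I.2]{GK}. By b) it follows that $\Ig_{b}$ is affine for all $b$. It is integral and surjective over $C_{b}$, so $C_{b}$ is affine by Chevalley's theorem.
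\end{proof}

\subsection{Truncating Frobenius}

The next lemma is a form of the crystalline boundedness principle of \cite{Vas}.

\begin{lem}\label{lem:cutoff}
Let $r\geq1$. If $n$ is large enough, then for all $b\in M(k)$ every element of $\bK_{n}b$ is of the form $h^{-1}b\sigma(h)$ with $h\in\bK_{r}$.
\end{lem}

\begin{proof}
First fix one element $b_{0}$. Let $\mathfrak{g}$ be the Lie algebra of $\cG$ over $\breve{\Z}_{p}$ and put $\varphi={\rm Ad}(b_{0})\sigma$. By the Dieudonn\'e--Manin classification, $(\varphi-1)\mathfrak{g}\supseteq p^{c}\mathfrak{g}$ for some $c$. Given $u=\exp(x)\in\bK_{n}$ with $n$ large, choose $z\in p^{n-c}\mathfrak{g}$ with $\varphi z-z=x$ and put $h=\exp(z)$. Then $hub_{0}\sigma(h)^{-1}\in\bK_{2n-c'}b_{0}$, for a constant $c'$ depending only on $b_{0}$. Repeating this and passing to the limit shows that, for large $n$, all elements of $\bK_{n}b_{0}$ are $\sigma$-conjugate to $b_{0}$ under $\bK_{n-c}$.

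By \cite[Theorem 1.4]{RZ} the set of $g$ with $g^{-1}b_{0}\sigma(g)\in M(k)$ is contained in $J_{b_{0}}(\Q_{p})\Omega$ for a bounded subset $\Omega\subseteq G(\breve{\Q}_{p})$. So every $b\in M(k)$ equals $g^{-1}b_{0}\sigma(g)$, with $b_{0}$ in a fixed finite set and $g$ in a fixed bounded set. Conjugation by such a $g$ shifts the congruence filtration by a bounded amount, and the lemma follows.
\end{proof}

Let $Y_{n}$ be the quotient of $M$ by left multiplication by the $n$-th congruence subgroup of $L^{+}\cG$. As $\mu$ is minuscule we have $b\bK_{m}b^{-1}\subseteq\bK_{m-1}$ for $b\in M(k)$. Hence for $m>n$ the action of $L^{+}\cG$ on $Y_{n}$ by $\sigma$-conjugation factors through the connected group $Q=L^{m}\cG$. Writing $P_{m}$ for the $Q$-torsor induced from $P$, we obtain a diagram of perfections of quasi-projective varieties
\begin{equation}
S\overset{q}{\longleftarrow}P_{m}\overset{\phi}{\longrightarrow}Y_{n}.\label{eq:diagram}
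\end{equation}
The map $\phi$ is induced by $F$. It is equivariant for $Q$ and invariant under $G(\A^{p,\infty})$.

\begin{thm}[{\cite[Proposition 7.2.4]{XZ}}]\label{thm:XZ}
If $m$ is large relative to $n$, then $\phi$ is smooth.
\end{thm}

It does not matter on which side $M$ is truncated, since the left and right truncations dominate one another through smooth maps. We call a triple $(r,n,m)$ \emph{fine} if $m>n\geq r\geq1$ and the conclusions of Lemma \ref{lem:cutoff} and Theorem \ref{thm:XZ} hold. Every $r\geq1$ is part of a fine triple.

\begin{prop}\label{prop:fibres}
Let $(r,n,m)$ be fine. Let $y\in Y_{n}(k)$ be the image of $b$, with stabilizer $Q_{y}\subseteq Q$ and orbit $O\subseteq Y_{n}$. The following hold compatibly with the action of $G(\A^{p,\infty})$.

a) The fibre $\phi^{-1}(y)$ lies over $C_{b}$, and is the quotient of $\Ig_{b,m}\times Q_{y}$ by a free action of a finite group. Moreover $\phi^{-1}(O)=q^{-1}(C_{b})$.

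b) There is a finite \'etale cover $T\to O$ such that $T\times_{Y_{n}}P_{m}\cong\Ig_{b,r}\times_{S}P_{m}$ over $P_{m}$.

c) If $Z\subseteq S$ is a locally closed union of central leaves, then $q^{-1}(Z)=\phi^{-1}(T)$ for a locally closed $T\subseteq Y_{n}$.
\end{prop}

\begin{proof}
a) A $k$-point of $\phi^{-1}(y)$ lifts to a point $x\in P(k)$ with $F(x)\in\bK_{n}b$. By Lemma \ref{lem:cutoff} we have $F(xh)=b$ for some $h\in\bK_{r}$, so the point lies over $C_{b}$. Perfect schemes are reduced, so $\phi^{-1}(y)\to S$ factors through $C_{b}$. Two points of $\phi^{-1}(y)$ with the same image differ by a unique element of $Q_{y}$. There is also a map $\Ig_{b,m}\to\phi^{-1}(y)$ over $C_{b}$, equivariant for $\Gamma_{b}/\Gamma_{b,m}\to Q_{y}$. Thus $\phi^{-1}(y)$ is the $Q_{y}$-torsor over $C_{b}$ induced from $\Ig_{b,m}$. Translating by $Q$ gives $\phi^{-1}(O)=q^{-1}(C_{b})$.

b) Suppose that the image of $h\in\bK$ in $Q$ fixes $y$. Then $h^{-1}b\sigma(h)\in\bK_{n}b$, so this element equals $h_{1}^{-1}b\sigma(h_{1})$ with $h_{1}\in\bK_{r}$, and $hh_{1}^{-1}\in\Gamma_{b}$. The image of $Q_{y}$ in $L^{r}\cG$ is therefore the finite group $\Gamma_{b}/\Gamma_{b,r}$. Let $Q_{y}'$ be the kernel of $Q_{y}\to L^{r}\cG$. By a) we have $\phi^{-1}(y)/Q_{y}'=\Ig_{b,r}$. Put $T=Q_{y}'\backslash Q$, a finite \'etale cover of $O=Q_{y}\backslash Q$. Both fibre products in the statement are then identified with $\phi^{-1}(y)\times^{Q_{y}'}Q$.

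c) By a), the set $q^{-1}(Z)$ is a union of fibres of $\phi$. The map $\phi$ is open, so a subset of its image is locally closed if its preimage is.
\end{proof}

\section{Automorphic forms and Hecke operators\label{sec:aut}}

\subsection{Classical and endoscopic Hecke modules}

Fix $K$ and let $\Hk$ be the complex Hecke algebra of $G(\A^{p,\infty})$ with respect to $K$. From now on $\lambda$ denotes a simple finite-dimensional $\Hk$-module. We say that $\lambda$ \emph{occurs} in a finite-dimensional module $E$ if it is a Jordan--H\"older factor, and we write $[E:\lambda]$ for its multiplicity. For a large finite set $\Sigma\ni p$ of primes, the spherical Hecke algebra $\T_{G}^{\Sigma}$ away from $\Sigma$ is central in $\Hk$, and acts on $\lambda$ through a character which we also call $\lambda$.

Suppose that $\lambda$ is a module over a finite-dimensional quotient $\overline{\Hk}$ of $\Hk$. By lifting idempotents we find $t\in\Hk$ whose image in $\overline{\Hk}$ is an idempotent, equal to $1$ on $\lambda$ and to $0$ on the other simple $\overline{\Hk}$-modules. Then $\lambda$ occurs in a finite-dimensional $\overline{\Hk}$-module $E$ if and only if $tE\neq0$. We say that $t$ \emph{isolates} $\lambda$ in $\overline{\Hk}$.

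Our conventions on endoscopy are those of \cite{KS}. Every reductive group $H$ over $\Q$ comes with a central character datum, that is, a closed central subgroup $\mathfrak{X}\subseteq H(\A)$ and a character of it, and test functions transform under the inverse of this character. For $G$ the group $\mathfrak{X}$ is the identity component of the real points of the split centre. If $\fe$ is an elliptic endoscopic datum for $H$, then $H^{\fe}$ denotes a $z$-extension of its endoscopic group, with the induced central character datum. For large $\Sigma$ there is a homomorphism $\beta^{\fe}:\T_{H}^{\Sigma}\to\T_{H^{\fe}}^{\Sigma}$, dual to the transfer of Satake parameters. The \emph{principal} datum is the one whose group is the quasi-split inner form of $H$. The others are called \emph{proper}, and their adjoint groups have smaller dimension than $H^{\ad}$.

A \emph{chain} of length $s\geq0$ starting at $H$ is a sequence $H=H_{0},H_{1},\dots,H_{s}$ with $H_{i}=H_{i-1}^{\fe_{i}}$ for proper elliptic data $\fe_{i}$. A character of $\T_{H}^{\Sigma}$ is \emph{automorphic along the chain} if, after enlarging $\Sigma$, it is the pullback by $\beta^{\fe_{s}}\circ\dots\circ\beta^{\fe_{1}}$ of the character attached to an automorphic representation $\pi$ of an inner form of $H_{s}$ which is anisotropic modulo its centre. The chain carries the infinitesimal character of $\pi$ to an infinitesimal character for $H$, which we call the \emph{transferred} one.

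\begin{defn}\label{def:classical}
Let $\xi$ be an algebraic representation of $G$.

a) The module $\lambda$ is \emph{classical of weight $\xi$} if it occurs in $H^{*}(\Sh_{KK_{p}}(\C),\xi)$ for some compact open $K_{p}\subseteq G(\Q_{p})$. By Matsushima's formula this means that $\lambda=(\pi^{p,\infty})^{K}$ for an automorphic representation $\pi$ of $G(\A)$ such that $\pi_{\infty}\otimes\xi$ has non-zero $(\mathfrak{g},K_{\infty})$-cohomology.

b) The module $\lambda$ is \emph{endoscopic of weight $\xi$} if its character on $\T_{G}^{\Sigma}$ is automorphic along a chain of length at least $1$, and the transferred infinitesimal character is that of a constituent of $\xi^{\vee}$.
\end{defn}

\subsection{Test functions and stabilization}

Let $\nu$ be a cocharacter of $H_{\Q_{p}}$ with centralizer $H_{\nu}$, let $\psi$ be a test function on $H_{\nu}(\Q_{p})$, and let $\psi^{(j)}$ be its translate by $\nu(p)^{j}$. For large $j$ there is a test function $h$ on $H(\Q_{p})$, called an \emph{ascent} of $\psi^{(j)}$, such that
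\begin{equation}
\tr\pi(h)=\tr J_{\nu}(\pi)(\psi^{(j)})\label{eq:ascent}
\end{equation}
for all irreducible $\pi$. Here $J_{\nu}$ is the normalized Jacquet functor for a parabolic subgroup with Levi factor $H_{\nu}$ determined by $\nu$; see \cite[\S3]{KS}. In the rest of this section $j$ runs through the large multiples of a sufficiently divisible integer.

\begin{defn}
A sequence $(h_{p,j})_{j}$ of test functions on $H(\Q_{p})$ is \emph{ascending} if there are finitely many pairs $(\nu_{i},\psi_{i})$, independent of $j$, such that each $h_{p,j}$ is a linear combination of ascents of the $\psi_{i}^{(j)}$. A \emph{good family} on $H$ is a sequence of test functions $h_{j}=h_{\infty}h^{p,\infty}h_{p,j}$ on $H(\A)$, where $h_{\infty}$ is a finite linear combination of pseudo-coefficients of discrete series, $h^{p,\infty}$ does not depend on $j$, and $(h_{p,j})$ is ascending.
\end{defn}

If $(h_{p,j})$ is ascending, then by \eqref{eq:ascent} the $\pi$ with $\tr\pi(h_{p,j})\neq0$ for some $j$ lie in finitely many Bernstein components. In particular:
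\begin{equation}
\text{all such \ensuremath{\pi} have non-zero vectors fixed by one compact open subgroup.}\label{eq:level}
\end{equation}
This uniformity in $j$ is the reason for introducing ascending sequences.

Write $T_{\el}$ for the elliptic part of the trace formula and $\ST_{\el}$ for its stable version. We use the following known results.

\smallskip
\noindent(E1) (\cite{Kot}, \cite{KSZ}, \cite[\S4]{KS}.) For a test function $h$ on $H(\A)$ with transfers $h^{\fe}$ one has
\[
T_{\el}^{H}(h)=\sum_{\fe}\iota(H,\fe)\,\ST_{\el}^{H^{\fe}}(h^{\fe}),
\]
with non-zero constants $\iota(H,\fe)$. If $h$ is spherical outside $\Sigma$, only a finite set of data depending on $\Sigma$ can contribute. After enlarging $\Sigma$, the fundamental lemma gives $(th)^{\fe}=\beta^{\fe}(t)h^{\fe}$ for $t\in\T_{H}^{\Sigma}$.

\smallskip
\noindent(E2) The transfers of a good family can be chosen to form a good family. At $p$ this is the compatibility of ascent with endoscopic transfer, proved in \cite[\S3]{KS}. At infinity it follows from Shelstad's character identities \cite{She}. These also show that the infinitesimal characters appearing in $h_{\infty}^{\fe}$ transfer to ones appearing in $h_{\infty}$, and that $h_{\infty}^{\fe}$ can be taken to be $0$ unless an elliptic maximal torus of $H_{\R}$ comes from $\fe$.

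\smallskip
Let $\ell\neq p$ and fix $\overline{\Q}_{\ell}\cong\C$. An algebraic representation $\xi$ defines an equivariant $\ell$-adic local system $L_{\xi}$ on $S$. The groups $H_{c}^{i}(\Ig_{b},L_{\xi})=\varinjlim_{r}H_{c}^{i}(\Ig_{b,r},L_{\xi})$ carry commuting actions of $\Hk$ and $J_{b}(\Q_{p})$. A positive multiple of the Newton cocharacter of $b$ is a central cocharacter of $J_{b}$; let $z\in J_{b}(\Q_{p})$ be its value at $p$. Then $z$ acts invertibly on $H_{c}^{i}(\Ig_{b,r},L_{\xi})=H_{c}^{i}(\Ig_{b},L_{\xi})^{\Gamma_{b,r}}$. Let $f_{\xi}$ be the Euler--Poincar\'e function on $G(\R)$, whose trace on $\pi_{\infty}$ is the Euler characteristic of $H^{*}(\mathfrak{g},K_{\infty};\pi_{\infty}\otimes\xi)$. It is a linear combination of pseudo-coefficients \cite{CDe}.

\smallskip
\noindent(E3) (\cite{MC}, \cite[Theorem 4.4.2]{BMS}; see also \cite{KS}.) Let $\xi$ be irreducible and fix $b$ and $r$. For each elliptic datum $\fe$ for $G$ there are an ascending sequence $(h_{p,j}^{\fe})$ and a linear combination $h_{\infty}^{\fe}$ of pseudo-coefficients, whose infinitesimal characters transfer to that of $\xi^{\vee}$, with the following property. For each $t\in\Hk$, and for $j$ large depending on $t$,
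\[
\sum_{i}(-1)^{i}\tr\big(tz^{j}\mid H_{c}^{i}(\Ig_{b,r},L_{\xi})\big)=\sum_{\fe}\iota(G,\fe)\,\ST_{\el}^{G^{\fe}}(h_{\infty}^{\fe}\,t^{\fe}\,h_{p,j}^{\fe}).
\]
The function $h_{\infty}^{\fe}$ is $0$ unless an elliptic maximal torus of $G_{\R}$ comes from $\fe$. For the principal datum it is a multiple of a transfer of $f_{\xi}$.

\subsection{Anisotropic inner forms}

We consider the following condition on a group $H$ with its central character datum.
\begin{itemize}
\item[$(*)$] The group $H(\R)$ has a maximal torus which is compact modulo $\mathfrak{X}\cap H(\R)$, and no simple factor of $H^{\ad}$ is absolutely simple.
\end{itemize}
The second half says that ${\rm Gal}(\overline{\Q}/\Q)$ fixes no simple factor of the dual group. It passes from $H$ to $H^{\fe}$: each simple factor of the dual endoscopic group lies in a unique simple factor of $\widehat{H}$, and this assignment is Galois equivariant. The first half passes to $H^{\fe}$ when an elliptic maximal torus of $H_{\R}$ comes from $\fe$. So $(*)$ is inherited by all endoscopic groups that contribute in (E1) for a good family, or in (E3). The first half always holds for $G$, because $(G,X)$ is of Hodge type.

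\begin{lem}\label{lem:inner}
Let $H$ be quasi-split and satisfy $(*)$. Then $H$ has an inner form $H'$ which is anisotropic modulo its centre and is the trivial inner form at every finite place.
\end{lem}

\begin{proof}
We may treat the simple factors of $H^{\ad}$ one at a time. Such a factor is ${\rm Res}_{F/\Q}H_{0}$ with $H_{0}$ absolutely simple and adjoint. By $(*)$ the field $F$ is totally real and has two distinct real places $\tau_{1},\tau_{2}$, and $H_{0}$ has an anisotropic maximal torus at each real place. In particular $H_{0}$ has a compact inner form at $\tau_{1}$; let $c_{1}\in H^{1}(F_{\tau_{1}},H_{0})$ be its class. By \cite[Proposition 2.6]{Kot} the sequence
\[
H^{1}(F,H_{0})\longrightarrow\bigoplus_{v}H^{1}(F_{v},H_{0})\longrightarrow\pi_{1}(H_{0})_{{\rm Gal}(\overline{F}/F)}
\]
is exact. Let $T$ be an anisotropic maximal torus of $H_{0}$ over $F_{\tau_{2}}$. Then $H^{1}(F_{\tau_{2}},T)=X_{*}(T)/2X_{*}(T)$ is the full group of coinvariants of complex conjugation on $X_{*}(T)$. Since $\pi_{1}(H_{0})$ is a quotient of $X_{*}(T)$, this group surjects onto the last term of the sequence. Hence there is $c_{2}\in H^{1}(F_{\tau_{2}},H_{0})$ whose image cancels that of $c_{1}$. We get a global class which is $c_{i}$ at $\tau_{i}$ and is trivial at all other places. The corresponding form is compact at $\tau_{1}$, and so it is anisotropic.
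\end{proof}

\begin{prop}\label{prop:ST}
Let $H$ be quasi-split and satisfy $(*)$, and let $(h_{j})$ be a good family on $H$. There are a finite set $\Sigma$ of primes and a finite set $\Pi$ of characters of $\T_{H}^{\Sigma}$ such that:

a) each member of $\Pi$ is automorphic along some chain starting at $H$, and the transferred infinitesimal character is one of those appearing in $h_{\infty}$;

b) if $t\in\T_{H}^{\Sigma}$ is killed by all members of $\Pi$, then $\ST_{\el}^{H}(th_{j})=0$ for all large $j$.

The same then holds for any larger $\Sigma$, with $\Pi$ replaced by the set of restrictions.
\end{prop}

\begin{proof}
The last sentence is clear. We argue by induction on $\dim H^{\ad}$. Let $H'$ be as in Lemma \ref{lem:inner}. Every discrete parameter of $H_{\R}$ has a non-empty packet on $H'(\R)$. So there is a linear combination $h_{\infty}'$ of pseudo-coefficients on $H'(\R)$, with the same infinitesimal characters, whose transfer to $H(\R)$ is $h_{\infty}$. Keeping the finite components of $h_{j}$, we obtain a good family $(h_{j}')$ on $H'$. By (E1), for large $\Sigma$ and all $t\in\T_{H}^{\Sigma}$,
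\[
c\cdot\ST_{\el}^{H}(th_{j})=T_{\el}^{H'}(th_{j}')-\sum_{\fe\text{ proper}}\iota(H',\fe)\,\ST_{\el}^{H^{\fe}}\big(\beta^{\fe}(t)\,h_{j}^{\prime\,\fe}\big),
\]
where $c\neq0$ and the sum is over a finite set independent of $t$ and $j$. By (E2) the inductive hypothesis applies to each term of the sum.

The quotient $H'(\Q)\mathfrak{X}\backslash H'(\A)$ is compact and all elements of $H'(\Q)$ are elliptic. Therefore
\[
T_{\el}^{H'}(th_{j}')=\sum_{\pi}m(\pi)\tr\pi(th_{j}'),
\]
where $\pi$ runs through the automorphic representations of $H'(\A)$ with the given character on $\mathfrak{X}$. If $\pi$ contributes for some $t$ and $j$, then its infinitesimal character appears in $h_{\infty}$. Its level is bounded away from $p$ in terms of $h^{p,\infty}$, and at $p$ by \eqref{eq:level}. There are only finitely many such $\pi$. We let $\Pi$ consist of their characters on $\T_{H}^{\Sigma}$, together with the pullbacks by the $\beta^{\fe}$ of the sets given by induction.
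\end{proof}

\subsection{Hecke modules that occur in a single degree}

\begin{thm}\label{thm:single}
Assume that no simple factor of $G^{\ad}$ is absolutely simple, and let $\xi$ be an algebraic representation of $G$. If $\lambda$ occurs in the $\ell$-adic cohomology group $H_{c}^{i}(\Ig_{b,r},L_{\xi})$ for exactly one $i$, then $\lambda$ is classical or endoscopic of weight $\xi$.
\end{thm}

\begin{proof}
We may assume that $\xi$ is irreducible. Suppose that $\lambda$ is neither classical nor endoscopic of weight $\xi$. Since $G$ is quasi-split at $p$, the ascending sequence that (E3) attaches to the principal datum is an ascending sequence $(h_{p,j})$ on $G(\Q_{p})$. Choose $K_{p}$ for it as in \eqref{eq:level}. Let $t_{1}\in\Hk$ isolate $\lambda$ in the quotient of $\Hk$ which acts faithfully on
\[
H_{c}^{*}(\Ig_{b,r},L_{\xi})\oplus H^{*}(\Sh_{KK_{p}}(\C),\xi).
\]
Then $t_{1}$ kills the second summand, and $E=t_{1}H_{c}^{*}(\Ig_{b,r},L_{\xi})$ is non-zero and lies in a single degree.

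The functions $f_{j}=f_{\xi}t_{1}h_{p,j}$ form a good family on $G$. Up to a constant, the principal term of (E3) for $t_{1}t$ is the principal term of (E1) for $tf_{j}$. Subtracting, we find that for large $\Sigma$, for $t\in\T_{G}^{\Sigma}$, and for $j$ large depending on $t$,
\begin{equation}
\pm\tr(tz^{j}\mid E)=c\cdot T_{\el}^{G}(tf_{j})+R_{j}(t).\label{eq:compare}
\end{equation}
Here $c$ is a constant, and $R_{j}(t)$ is a finite sum of terms $\ST_{\el}^{G^{\fe}}(\beta^{\fe}(t)g_{j})$ in which $\fe$ is proper, $G^{\fe}$ satisfies $(*)$, and $(g_{j})$ is a good family on $G^{\fe}$ that does not depend on $t$.

As $G^{\ad}$ is anisotropic, $T_{\el}^{G}(tf_{j})$ is the sum of the $m(\pi)\tr\pi(tf_{j})$ over automorphic representations $\pi$. If $\tr\pi_{\infty}(f_{\xi})$ and $\tr\pi_{p}(h_{p,j})$ are both non-zero, then $(\pi^{p,\infty})^{K}$ is a submodule of $H^{*}(\Sh_{KK_{p}}(\C),\xi)$, and so it is killed by $t_{1}$. Hence $T_{\el}^{G}(tf_{j})=0$.

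Apply Proposition \ref{prop:ST} to the terms of $R_{j}$, enlarging $\Sigma$ as needed. We obtain finitely many characters of $\T_{G}^{\Sigma}$, each satisfying the condition of Definition \ref{def:classical} b), such that $R_{j}(t)=0$ for large $j$ whenever they all kill $t$. None of them is $\lambda$, so we can choose such a $t$ with $\lambda(t)=1$. This $t$ acts unipotently on $E$ and commutes with $z$. By \eqref{eq:compare} we get $\tr(z^{j}\mid E)=0$ for all large multiples $j$ of some integer. That is impossible, since $z$ is an automorphism of a non-zero vector space in characteristic $0$.
\end{proof}

\section{Rigid and \'etale cohomology\label{sec:coh}}

By a \emph{cohomology theory} we mean one of the following formalisms on quasi-projective varieties $Y$ over $k$. In the $\ell$-adic theory, for $\ell\neq p$, the coefficient field is $\Lambda=\overline{\Q}_{\ell}$ and $D(Y)=D_{c}^{b}(Y,\Lambda)$. In the rigid theory, $\Lambda$ is an algebraic closure of $\breve{\Q}_{p}$ and $D(Y)$ is the category of holonomic complexes of arithmetic $\mathcal{D}$-modules of \cite[\S1]{Abe}, with scalars extended to $\Lambda$. We write $u^{*},u_{*}$ for the functors called $u^{+},u_{+}$ there. Overconvergent $F$-isocrystals play the role of lisse sheaves, and their cohomology in this formalism, with or without compact support, is their rigid cohomology (\cite{AL}, \cite{Laz}). In each theory we fix an isomorphism $\Lambda\cong\C$ and we ignore Tate twists.

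We need only the properties below. In the rigid theory the first three are in \cite[\S1]{Abe}, and the vanishing in the last follows from the Monsky--Washnitzer description and Poincar\'e duality \cite{Ked}.
\begin{itemize}
\item[(C1)] There are six operations, with base change and the projection formula for $u_{!}$, and excision triangles. They are invariant under universal homeomorphisms. The spaces of morphisms in $D(Y)$ are finite-dimensional.
\item[(C2)] There is a bounded t-structure for which all pullbacks are exact. We call the objects of its heart sheaves. A sheaf is zero if its stalks at all $k$-points are zero.
\item[(C3)] If $u$ is smooth of relative dimension $h$, then $u^{!}=u^{*}[2h]$; in particular smooth base change holds. If moreover the fibres of $u$ are non-empty and connected, then $u_{!}\Lambda$ lies in degrees at most $2h$ and its cohomology sheaf in degree $2h$ is $\Lambda$.
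\item[(C4)] Lisse objects are dualizable. If $Y$ is smooth and affine of pure dimension $d$ and $L$ is lisse, then $H^{i}(Y,L)=0$ for $i>d$ and $H_{c}^{i}(Y,L)=0$ for $i<d$.
\end{itemize}

Until section \ref{sub:oc}, $\xi=eV^{\otimes a}\otimes{\rm sim}^{c}$ is of Schur type. In each theory let $L_{V}$ be the relative $H^{1}$ of $A$. In the rigid theory this is a convergent $F$-isocrystal on the proper variety $S$, hence an overconvergent one. Put $L_{\xi}=eL_{V}^{\otimes a}$, with the action of $G(\A^{p,\infty})$ twisted by the power of $|{\rm sim}|$ that corresponds to ${\rm sim}^{c}$. In the $\ell$-adic theory this is the local system used in section \ref{sec:aut}.

\subsection{Comparison of traces}

\begin{lem}\label{lem:traces}
The integer $\sum_{i}(-1)^{i}[H^{i}(\Ig_{b,r},L_{\xi}):\lambda]$ does not depend on the cohomology theory. If it is non-zero, then the traces on $\lambda$ of the $\Q$-valued functions in $\Hk$ lie in a number field.
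\end{lem}

\begin{proof}
We may assume that $c=0$. Write $Z=\Ig_{b,r}$ and let $W=A^{a}\times_{S_{K}}Z_{K}$, a smooth variety over $k$. The Leray spectral sequence for $W\to Z_{K}$ is split by the multiplication maps on the $a$ factors. It identifies $H^{i}(Z_{K},L_{V}^{\otimes a})$ with the summand of $H^{i+a}(W)$ on which multiplication by $(n_{1},\dots,n_{a})$ acts as $n_{1}\cdots n_{a}$. By the definition of Schur type, the projector $\varepsilon$ of $H^{*}(W)$ onto $H^{*}(Z_{K},L_{\xi})$ is therefore a linear combination of pullbacks along endomorphisms of $W$. Its coefficients lie in a number field $E_{0}$, and the same combination works in every theory.

Let $g\in G(\A^{p,\infty})$ and choose an open normal subgroup $K'\subseteq K$ with $g^{-1}K'g\subseteq K$. Let $u,v:Z_{K'}\to Z_{K}$ be the projection and the map given by $g$, and let $W'\to W$ be the pullback of $u$. This is a Galois cover with group $K/K'$, which we again call $u$. A multiple of the quasi-isogeny $u^{*}A\to v^{*}A$ is an isogeny, and it gives a morphism $\tilde{v}:W'\to W$ over $v$. On $H^{*}(Z_{K},L_{V}^{\otimes a})$ the Hecke operator $[KgK]$ is a rational multiple of
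\[
(u^{*})^{-1}\circ\sum_{\delta\in K/K'}\delta^{*}\circ\tilde{v}^{*},
\]
and the multiple does not depend on the theory.

In the category of geometric motives over $k$ with rational coefficients, $u$ identifies the motive of $W$ with the $K/K'$-invariant summand of the motive of $W'$. So $[KgK]\circ\varepsilon$ is the realization of a fixed $E_{0}$-linear combination of endomorphisms of the motive of $W$. This category is rigid, the endomorphism ring of its unit is $\Q$, and both $\ell$-adic and rigid cohomology extend to tensor functors on it \cite{CD}. Tensor functors preserve traces. Hence the alternating sum of the traces of $[KgK]$ on the $H^{i}(Z_{K},L_{\xi})$ is an element of $E_{0}$ which does not depend on the theory.

The characters of simple $\Hk$-modules are linearly independent, which gives the first assertion. The finitely many simple modules with non-zero coefficient are permuted by ${\rm Aut}(\C/E_{0})$, which gives the second.
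\end{proof}

\subsection{Local complexes}

An \emph{equivariant complex} on $S$ is a family of objects $N_{K}\in D(S_{K})$, with isomorphisms between their pullbacks along the maps of the tower which are compatible with composition. Since $\Lambda$ has characteristic $0$, the space $H^{*}(S_{K},N_{K})$ consists of the $K$-invariants in a smooth representation of $G(\A^{p,\infty})$, and so it is an $\Hk$-module.

\begin{defn}
An equivariant complex $N$ is \emph{local} if there are a fine triple $(r,n,m)$, an object $N'\in D(Y_{n})$ and an isomorphism $q^{*}N\cong\phi^{*}N'$ which is compatible with the action of $G(\A^{p,\infty})$. Here $q$ and $\phi$ are as in \eqref{eq:diagram}.
\end{defn}

\begin{lem}\label{lem:local}
Let $Z$ be $\Ig_{b,r}$ or a locally closed union of central leaves, and let $u:Z\to S$ be the natural map. Then $u_{!}\Lambda$ and $u_{*}\Lambda$ are local. If $Z=\Ig_{b,r}$ and $\iota$ is the closed immersion of $\overline{C}_{b}\setminus C_{b}$ in $S$, then $\iota_{*}\iota^{*}u_{*}\Lambda$ is local.
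\end{lem}

\begin{proof}
By Proposition \ref{prop:fibres} there is a map $u':T\to Y_{n}$ whose pullback along $\phi$ is the pullback of $u$ along $q$. Both $q$ and $\phi$ are smooth, so base change gives $q^{*}u_{!}\Lambda\cong\phi^{*}u_{!}'\Lambda$ and $q^{*}u_{*}\Lambda\cong\phi^{*}u_{*}'\Lambda$. Preimages under open maps commute with closures, so $q^{-1}(\overline{C}_{b}\setminus C_{b})=\phi^{-1}(\overline{O}\setminus O)$, and the last assertion follows. These isomorphisms are canonical, hence equivariant.
\end{proof}

The next proposition says that the cohomology of a local complex contains no Hecke modules other than those of the Igusa varieties.

\begin{prop}\label{prop:key}
Let $N$ be local and suppose that $\lambda$ occurs in $H^{*}(S,N\otimes L_{\xi})$. Then $\lambda$ occurs in $H_{c}^{*}(\Ig_{b,m},L_{\xi})$ for some $m\geq1$ and some $b$ such that $N$ has a non-zero stalk at a point of $C_{b}$.
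\end{prop}

\begin{proof}
Write $L=L_{\xi}$, choose $(r,n,m)$ and $N'$ as in the definition, and put $h=\dim Q$.

We first show that $\lambda$ occurs in $H_{c}^{*}(P_{m},q^{*}(N\otimes L))$. The functor $q^{*}$ is fully faithful on sheaves, because (C3) and the projection formula give
\[
\Hom(q^{*}\mathcal{F},q^{*}\mathcal{F}')=\Hom(\mathcal{F}\otimes q_{!}\Lambda[2h],\mathcal{F}')=\Hom(\mathcal{F},\mathcal{F}').
\]
The equivariant isomorphism $P_{m}\times_{S}P_{m}\cong P_{m}\times Q$ identifies the pullback to $P_{m}$ of the $j$-th cohomology sheaf of $q_{!}\Lambda$ with the constant sheaf $H_{c}^{j}(Q)$. By full faithfulness this identification descends to $S$ and remains equivariant. As $S$ is proper, we obtain a spectral sequence of $\Hk$-modules
\[
E_{2}^{ij}=H^{i}(S,N\otimes L)\otimes H_{c}^{j}(Q)\Longrightarrow H_{c}^{i+j}(P_{m},q^{*}(N\otimes L)),
\]
in which $\Hk$ acts through the first factor. Let $i$ be maximal such that $\lambda$ occurs in $H^{i}(S,N\otimes L)$. Then $\lambda$ occurs in $E_{2}^{i,2h}$. No non-zero differential arrives at this position, and $\lambda$ does not occur in the target of any differential that leaves it. So $\lambda$ occurs in the abutment.

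Next put $B=\phi_{!}q^{*}L\in D(Y_{n})$. By the projection formula
\[
H_{c}^{*}(P_{m},q^{*}(N\otimes L))=H_{c}^{*}(Y_{n},N'\otimes B).
\]
Since $\phi$ is invariant under $G(\A^{p,\infty})$, this group acts by pullback on the system of objects $B_{K'}$ obtained by varying the level. For $K'$ normal in $K$, the object $B_{K}$ is the image of the averaging idempotent of $K/K'$ on $B_{K'}$. Hence $\Hk$ acts on $B$. This action induces the Hecke action on the cohomology displayed above, and also the one on each stalk $B_{y}=R\Gamma_{c}(\phi^{-1}(y),L)$. The image of $\Hk$ in $\End(B)$ is finite-dimensional; let $t$ isolate $\lambda$ in it. Idempotents split in $D(Y_{n})$ because of the bounded t-structure, so $t$ cuts out a summand $tB$. By the first step $H_{c}^{*}(Y_{n},N'\otimes tB)\neq0$. Thus there is $y\in Y_{n}(k)$ with $N_{y}'\neq0$ and $(tB)_{y}\neq0$. In other words, $\lambda$ occurs in $H_{c}^{*}(\phi^{-1}(y),L)$.

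Finally, $\phi^{-1}(y)$ is non-empty, so $y$ is the image of some $b$ with $C_{b}\neq\emptyset$. By Proposition \ref{prop:fibres} a) the complex $N$ has non-zero stalks on $C_{b}$, and $H_{c}^{*}(\phi^{-1}(y),L)$ is a direct summand of the $\Hk$-module $H_{c}^{*}(\Ig_{b,m},L)\otimes H_{c}^{*}(Q_{y})$.
\end{proof}

\subsection{The excision triangle and the minimal stratum}

In a given cohomology theory, let $\mathcal{S}_{\leq[b]}$ be the set of $\lambda$ that occur in $H_{c}^{*}(\Ig_{b',r},L_{\xi})$ for some $r\geq1$ and some $b'$ with $[b']\leq[b]$. Let $\mathcal{S}_{<[b]}$ be the union of the sets $\mathcal{S}_{\leq[b']}$ over $[b']<[b]$.

\begin{thm}\label{thm:indep}
a) If $\lambda\notin\mathcal{S}_{<[b]}$, then
\[
[H_{c}^{i}(\Ig_{b,r},L_{\xi}):\lambda]=[H^{i}(\Ig_{b,r},L_{\xi}):\lambda]
\]
for all $i$ and $r$, and these multiplicities vanish unless $i=d_{b}$.

b) The sets $\mathcal{S}_{\leq[b]}$ and the multiplicities in a) do not depend on the cohomology theory.

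c) If $\lambda\in\mathcal{S}_{\leq[b]}$, then the traces on $\lambda$ of the $\Q$-valued functions in $\Hk$ lie in a number field.
\end{thm}

\begin{proof}
a) Use the notation of Lemma \ref{lem:local}. Since $\Ig_{b,r}$ is finite over $C_{b}$, there is an excision triangle
\[
u_{!}\Lambda\longrightarrow u_{*}\Lambda\longrightarrow N\longrightarrow,\qquad N=\iota_{*}\iota^{*}u_{*}\Lambda.
\]
Tensor it with the dualizable object $L_{\xi}$ and take cohomology on the proper variety $S$. This gives a long exact sequence of $\Hk$-modules
\[
\dots\longrightarrow H_{c}^{i}(\Ig_{b,r},L_{\xi})\longrightarrow H^{i}(\Ig_{b,r},L_{\xi})\longrightarrow H^{i}(S,N\otimes L_{\xi})\longrightarrow\dots
\]
The complex $N$ is local, and by Proposition \ref{prop:leaves} a) its support meets only leaves $C_{b'}$ with $[b']<[b]$. By Proposition \ref{prop:key}, $\lambda$ does not occur in $H^{*}(S,N\otimes L_{\xi})$. This proves the equality. The variety $\Ig_{b,r}$ is smooth and affine of pure dimension $d_{b}$, so by (C4) the left side vanishes for $i<d_{b}$ and the right side vanishes for $i>d_{b}$.

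b) We use induction on $[b]$, so we may assume that $\mathcal{S}_{<[b]}$ does not depend on the theory. Let $\lambda\notin\mathcal{S}_{<[b]}$. By a), for every representative $b$ and every $r$, the multiplicity of $\lambda$ in degree $d_{b}$ is $(-1)^{d_{b}}$ times the integer of Lemma \ref{lem:traces}. So it does not depend on the theory, and neither does the condition $\lambda\in\mathcal{S}_{\leq[b]}$.

c) After replacing $[b]$ by a smaller class we may assume that $\lambda\notin\mathcal{S}_{<[b]}$. Then the integer of Lemma \ref{lem:traces} is non-zero for some representative $b$ and some $r$.
\end{proof}

\begin{rem}
On a stratum that is not minimal, even a tempered module can occur outside the middle degree. Take one of the surfaces of \cite{Joh}, with $p$ inert and constant coefficients. The non-ordinary locus consists of two families of rational curves. On the part belonging to an eigenform with Satake parameters $\alpha,\beta$ at $p$, their intersection pairing is degenerate exactly when $\alpha=\beta$ (compare \cite{TX2}). This happens for the base change of a weight $2$ newform with $a_{p}=0$, when it transfers to the quaternion algebra. By the Hodge index theorem the cycle class map then has a kernel, so the form occurs in $H^{1}$ of the ordinary locus. We do not use this remark.
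\end{rem}

\subsection{Classicality}

\begin{thm}\label{thm:main}
Assume that no simple factor of $G^{\ad}$ is absolutely simple, and let $\xi$ be of Schur type. Let $Z$ be $\Ig_{b,r}$ or a locally closed union of central leaves. If $\lambda$ occurs in $H^{i}(Z,L_{\xi})$ or in $H_{c}^{i}(Z,L_{\xi})$, for some $i$ and in some cohomology theory, then $\lambda$ is classical or endoscopic of weight $\xi$.
\end{thm}

\begin{proof}
The groups in question are $H^{i}(S,u_{*}\Lambda\otimes L_{\xi})$ and $H^{i}(S,u_{!}\Lambda\otimes L_{\xi})$. By Lemma \ref{lem:local} and Proposition \ref{prop:key} we have $\lambda\in\mathcal{S}_{\leq[b']}$ for some class $[b']$, which we take to be minimal. By Theorem \ref{thm:indep} b) we may now work in an $\ell$-adic theory. By Theorem \ref{thm:indep} a), for a suitable representative $b'$ and a suitable $r'$, the module $\lambda$ occurs in $H_{c}^{*}(\Ig_{b',r'},L_{\xi})$ in exactly one degree. Theorem \ref{thm:single} finishes the proof.
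\end{proof}

\subsection{Consequences for overconvergent automorphic forms\label{sub:oc}}

Let $d=\dim S$. The $\mu$-ordinary locus of $S$ is open and dense, and it is a single central leaf $C_{b}$ \cite{Wor}. It is the ordinary locus whenever that is non-empty. Put $\Ig_{b,0}=C_{b}$. The tube of the affine variety $C_{b}$ in the Shimura variety, together with its strict neighbourhoods, defines a dagger affinoid $X_{0}^{\dagger}$ in the sense of \cite{GrK}. The finite \'etale cover $\Ig_{b,r}\to C_{b}$ lifts uniquely to a finite \'etale cover $X_{r}^{\dagger}\to X_{0}^{\dagger}$, compatibly with the prime-to-$p$ Hecke correspondences. If $\omega^{\kappa}$ is an automorphic vector bundle, an \emph{overconvergent automorphic form} of weight $\kappa$ and Igusa level $r\geq0$ is an element of $H^{0}(X_{r}^{\dagger},\omega^{\kappa})$, with scalars extended to $\Lambda$.

Let $\xi$ now be an irreducible representation of $G$, and let $\mathcal{V}_{\xi}$ be the associated vector bundle with connection, normalized so that $\mathcal{V}_{V}=H_{dR}^{1}(A)$. Faltings's dual BGG complex $\mathcal{K}_{\xi}^{\bullet}$ \cite{Fal} is a complex of automorphic vector bundles and Hecke-equivariant differential operators, placed in degrees $0$ to $d$. It is a direct summand of the de Rham complex of $\mathcal{V}_{\xi}$. The complement has a finite filtration whose graded pieces are exact $\mathcal{O}$-linear complexes of vector bundles. The last term of $\mathcal{K}_{\xi}^{\bullet}$ is a single bundle $\omega^{\kappa}$, and the weights $\kappa$ obtained in this way are the \emph{cohomological} ones. The last differential is the theta operator
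\[
\theta:H^{0}(X_{r}^{\dagger},\mathcal{K}_{\xi}^{d-1})\longrightarrow H^{0}(X_{r}^{\dagger},\omega^{\kappa}).
\]
For the varieties of \cite{Joh} and $r=0$ this is the map $\theta$ of that paper.

\begin{cor}\label{cor:theta}
Assume that no simple factor of $G^{\ad}$ is absolutely simple. Let $\xi^{+}$ be a representation of Schur type which contains $\xi$; if $\xi$ is of Schur type one may take $\xi^{+}=\xi$.

a) The cohomology groups of the complex $H^{0}(X_{r}^{\dagger},\mathcal{K}_{\xi}^{\bullet})$ are finite-dimensional, and every $\lambda$ that occurs in one of them is classical or endoscopic of weight $\xi^{+}$.

b) Let $f\in H^{0}(X_{r}^{\dagger},\omega^{\kappa})$ be an eigenform for $\T_{G}^{\Sigma}$ which is not in the image of $\theta$. Then its Hecke eigenvalues lie in a number field, and they are those of a module that is classical or endoscopic of weight $\xi^{+}$.
\end{cor}

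\begin{proof}
Coherent sheaves on the dagger affinoid $X_{r}^{\dagger}$ have no higher cohomology. So the complex in a) computes $H_{dR}^{*}(X_{r}^{\dagger},\mathcal{V}_{\xi})$. This is a direct summand of the $\Hk$-module
\[
H_{dR}^{*}(X_{r}^{\dagger},\mathcal{V}_{\xi^{+}})=H_{rig}^{*}(\Ig_{b,r},L_{\xi^{+}}),
\]
where the equality holds because $X_{r}^{\dagger}$ is a dagger lift of the smooth affine variety $\Ig_{b,r}$ and $H_{dR}^{1}(A)$ realizes $L_{V}$ on it. Part a) now follows from Theorem \ref{thm:main}.

In b), the class of $f$ in the cokernel of $\theta$ is non-zero, and this cokernel is the cohomology group of degree $d$ in a). The algebra $\T_{G}^{\Sigma}$ is central in $\Hk$, so it acts by the eigenvalues of $f$ on the whole $\Hk$-submodule generated by this class. Apply a) to a simple quotient $\lambda$ of that submodule. As in the proof of Theorem \ref{thm:main}, $\lambda$ lies in one of the sets $\mathcal{S}_{\leq[b']}$ for $\xi^{+}$, so the eigenvalues lie in a number field by Theorem \ref{thm:indep} c).
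\end{proof}

\end{document}
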